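\documentclass[oneside,english]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Rg}{\mathscr{R}}
\newcommand{\Cs}{\mathscr{C}_{\star}}
\newcommand{\qs}{q_{\star}}
\newcommand{\Es}{E_{\star}}
\newcommand{\Band}{\mathrm{Band}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bands and temperature chaos by planting]{Bands and temperature chaos in mixed spherical spin glasses: a short proof by planting}
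\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous, Subag and Zeitouni described the low temperature Gibbs measure of the mixed spherical models that satisfy their Condition~M. It is carried by bands around the deepest critical points on an inner sphere, these bands are pure and orthogonal states, and chaos in temperature holds. We give a short self-contained proof of these results under the same hypothesis. The main tool is a planting principle: conditioning the Hamiltonian to have a deep critical point of non-negative complexity changes neither its limiting ground state energies nor its limiting free energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Gibbs measure of mixed spherical $p$-spin models at low temperature. Take exponentially decaying constants $\gamma_p\ge0$ and independent standard Gaussian variables $J^{(p)}_{i_1,\dots,i_p}$, and form the Hamiltonian and its mixture,
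\[
H_N(\boldsymbol\sigma)=\sum_{p\ge2}\frac{\gamma_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N J^{(p)}_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\qquad \nu(t)=\sum_{p\ge2}\gamma_p^2t^p .
\]
We assume that $\nu(1)=1$, and call $\nu$ \emph{mixed} if at least two of the $\gamma_p$ are positive. The Gibbs measure has density proportional to $e^{-\beta H_N}$ on the sphere of radius $\sqrt N$. It is convenient to change scale and sign once and for all. Let $\B$ and $\Sp$ be the closed unit ball and the unit sphere of $\R^N$, and set
\begin{equation}\label{eq:h}
h(y)=-\tfrac1NH_N(\sqrt N y),\quad y\in\B,\qquad\text{so that}\qquad \E\, h(y)h(y')=\tfrac1N\nu(\ip y{y'}).
\end{equation}
Deep points of $H_N$ are now high points of $h$. With $d\sigma$ the uniform probability measure on $\Sp$, the Gibbs measure becomes
\[
G_{N,\beta}(B)=\frac{Z(B)}{Z(\Sp)},\qquad Z(B)=\int_Be^{N\beta h(\sigma)}\,d\sigma .
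\]

The expected number of critical points of $h$ was computed in \cite{ABC,ABA}, and its second moment, for pure models, in \cite{Sub2nd}. Building on this, Subag \cite{SubGibbs} showed that in the pure case the low temperature Gibbs measure lives on bands around the extreme critical points, and that there is no chaos in temperature. Ben Arous, Subag and Zeitouni \cite{BSZ} treated a class of mixed models that contains the small perturbations of the pure models with $p\ge3$. They found that the centers of the bands are critical points on a smaller sphere, and that chaos does occur. Our goal is a short proof of their four main theorems.

Parts of this picture are known for other classes of models, by methods that rest on the Parisi theory; see the survey \cite{SubSurvey}. For generic mixtures, the pure states are bands around approximate maximizers \cite{SubFEL}. If the model is also strictly $k$-RSB, the centers can be taken to be critical points \cite{DS}. Chaos in temperature for generic mixtures was proved in \cite{CP}, under a condition on the Parisi measures. These results use the Ghirlanda--Guerra identities and ultrametricity, and genericity excludes every finite mixture. Huang and Sellke \cite{HS} obtained the ground state of all strictly 1-RSB models from a truncated second moment and Guerra's bound. We use none of these results, and no lemma of \cite{BSZ}. Our only inputs are the Kac--Rice formula, standard Gaussian inequalities and basic facts on the semicircle law; see Appendix~\ref{sec:aux}.

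\subsection{Main results}

Write $R(y,y')=\ip y{y'}/|y||y'|$ for the overlap. For $q\in(0,1]$, let $\Cr_q$ be the set of \emph{$q$-critical points}, that is, critical points of the restriction of $h$ to $q\Sp$. The energy and the radial derivative at $m\in q\Sp$ form the vector
\[
z(m)=\big(h(m),\ip{\nabla h(m)}{m/q}\big),\quad\text{with covariance }\tfrac1N\Sigma_q,\quad
\Sigma_q=\begin{pmatrix}\nu(q^2)&q\nu'(q^2)\\ q\nu'(q^2)&q^2\nu''(q^2)+\nu'(q^2)\end{pmatrix}.
\]
For mixed $\nu$, this matrix is positive definite by the Cauchy--Schwarz inequality. Let $\mu^*$ be the semicircle law on $[-2,2]$ and $\Omega(t)=\int\log|t-\lambda|\,d\mu^*(\lambda)$. The \emph{complexity} at $z=(u,x)$ is
\begin{equation}\label{eq:Theta}
\Theta_q(z)=\frac12+\frac12\log\frac{q^2\nu''(q^2)}{\nu'(q^2)}-\frac12z\Sigma_q^{-1}z^T+\Omega\Big(\frac{x}{q\sqrt{\nu''(q^2)}}\Big).
\end{equation}
Let $z_0(q)=(E_0(q),x_0(q))$ be the point of $\{\Theta_q\ge0\}$ with the largest first coordinate (it is unique by Lemma~\ref{lem:Theta}). Abbreviate $z_0=(E_0,x_0)=z_0(1)$.

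Next take $m_i\in q_i\Sp$ with $R(m_1,m_2)=r\in(-1,1)$. Let $\frac1N\Sigma(r,q_1,q_2)$ be the covariance matrix of $(z(m_1),z(m_2))$ conditional on the two spherical gradients; it is invertible by Lemma~\ref{lem:Psi}. The \emph{pair complexity}, in the explicit form of \cite[Section 3]{BSZ}, is
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_{q_1,q_2}(r,z_1,z_2)={}&1+\frac12\log\frac{(1-r^2)\,q_1^2q_2^2\,\nu''(q_1^2)\nu''(q_2^2)}{\nu'(q_1^2)\nu'(q_2^2)-\nu'(q_1q_2r)^2}\\
&-\frac12(z_1,z_2)\Sigma(r,q_1,q_2)^{-1}(z_1,z_2)^T+\sum_{i=1,2}\Omega\Big(\frac{x_i}{q_i\sqrt{\nu''(q_i^2)}}\Big).
\end{aligned}
\end{equation}
Put $\Psi^0(r)=\Psi_{1,1}(r,z_0,z_0)$, with the values at $r=\pm1$ defined as limits. The hypothesis of \cite{BSZ} is the following.

\medskip
\noindent\textbf{Condition M.} The mixture $\nu$ is mixed and \emph{pure-like}, meaning that\footnote{This is the definition in \cite{ABA}. The display in \cite{BSZ} has $\nu''(1)+\nu'(1)$ as the first factor of the numerator. That inequality implies \eqref{eq:purelike}, so both readings are covered.}
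\begin{equation}\label{eq:purelike}
\log\frac{\nu''(1)}{\nu'(1)}-\frac{(\nu''(1)-\nu'(1))(\nu''(1)-\nu'(1)+\nu'(1)^2)}{\nu''(1)\nu'(1)^2}>0 .
\end{equation}
Moreover, $(\Psi^0)''(0)<0$, and $r=0$ is the only maximizer of $\Psi^0$ on $[-1,1]$.
\medskip

Up to the change of variables \eqref{eq:h}, the next four statements are Theorems 1--4 of \cite{BSZ}.

\begin{thm}[Ground state]\label{thm:GS}
Under Condition M, $\max_{\Sp}h\to E_0$ almost surely.
\end{thm}

The radius of the inner sphere is determined by the functions
\begin{equation}\label{eq:T}
T_\beta(q)=\frac12\log(1-q^2)+\frac{\beta^2}2\big(\nu(1)-\nu(q^2)-(1-q^2)\nu'(q^2)\big),\qquad
\Lambda_\beta(q)=\beta E_0(q)+T_\beta(q).
\end{equation}
As in \cite[Section 8]{BSZ}, for large $\beta$ let $\qs=\qs(\beta)$ be the critical point of $\Lambda_\beta$ closest to $1$ (see Lemma~\ref{lem:qs}), and let $\Es=E_0(\qs)$. Define
\[
\Cr_q(\epsilon)=\{m\in\Cr_q:|h(m)-E_0(q)|<\epsilon\},\qquad
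\Band(m,\epsilon)=\{\sigma\in\Sp:\big|R(\sigma,m)-|m|\big|\le\epsilon\}.
\]
Given widths $\epsilon_N$, write $\Cs=\Cs(\beta)=\Cr_{\qs}(\epsilon_N)$ and $\Band(m)=\Band(m,\epsilon_N)$.

\begin{thm}[Support of the Gibbs measure]\label{thm:support}
Under Condition M, there are $\beta_0$ and positive $\epsilon_N\to0$ such that, for every $\beta\ge\beta_0$,
\begin{enumerate}
\item $\frac1N\log\E|\Cs|\to0$;
\item $\E\, G_{N,\beta}\big(\bigcup_{m\in\Cs}\Band(m)\big)\to1$.
\end{enumerate}
\end{thm}

In the last two theorems, $\epsilon_N\to0$ is any sequence for which part (2) above holds, and it may depend on the temperature.

\begin{thm}[Pure and orthogonal states]\label{thm:states}
Assume Condition M, let $\beta\ge\beta_0$ and $\delta>0$, and sample $\sigma,\sigma'$ independently from $G_{N,\beta}$. With probability tending to $1$, the following hold for all $m,m'\in\Cs$.
\begin{enumerate}
\item If $\sigma\in\Band(m)$ and $\sigma'\in\Band(\pm m)$, then $|R(\sigma,\sigma')\mp\qs^2|\le\delta$.
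\item If $\sigma\in\Band(m)$, $\sigma'\in\Band(m')$ and $m'\ne\pm m$, then $|R(\sigma,\sigma')|\le\delta$.
\end{enumerate}
\end{thm}

\begin{thm}[Chaos in temperature]\label{thm:chaos}
Assume Condition M and let $\beta,\beta'\ge\beta_0$ be distinct. If $\sigma$ and $\sigma'$ are sampled independently from $G_{N,\beta}$ and $G_{N,\beta'}$, then $R(\sigma,\sigma')\to0$ in probability.
\end{thm}

\section{Outline of proofs}

\subsection{Regular critical points}
By a first moment bound, the Hessian at every deep critical point is negative definite and has a semicircular spectrum. We call such points regular and count only them. Their Hessian determinant is deterministic at exponential scale, so the two-point Kac--Rice formula reduces to a Gaussian density. They are also well separated, so overlaps near $\pm1$ do not enter the second moment.

\subsection{The planted model and chaos}
Condition $h$ to have a $q$-critical point $m$ with $z(m)=z$. If $z$ is close to $z_0$ and $\Theta_q(z)\ge0$, the second moment bound shows that rotation invariant Lipschitz functionals of $h$ do not feel the conditioning (Proposition~\ref{prop:plant}). This one statement gives the ground state, the identity $E_0'(q)=x_0(q)$ and the lower bound on the free energy.

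It also gives chaos. Plant $m$ at $z_0(q)$ and lower its radial derivative by $t$. Since $x_0(q)$ maximizes the complexity, it is enough to lower the energy by $O(t^2)$ to keep $\Theta_q\ge0$. On a smaller sphere $q'\Sp$, the two changes together raise the field near $m$ by an amount of order $t$. Even then the field cannot exceed $E_0(q')$. So before the change it was strictly below $E_0(q')$: a well that is deepest at one radius is not deepest at another.

\subsection{Gibbs weights}
At low temperature the mass lies in small disjoint caps around regular $\qs$-critical points. We use these centers throughout. In each cap the Gibbs measure is comparable to a Gaussian measure, which shows that the outer part of the cap is negligible. On the inner part, the first moment of the partition function is sharp enough to select the energy $\Es$ and the overlap $\qs$.

\subsection{A comparison with the original proof}
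Several ideas are taken from \cite{Sub2nd,SubGibbs,BSZ}: the two Kac--Rice moments combined with concentration, the centering at $\qs$-critical points, the expansion of $h$ around an axis, and the covering of deep level sets by concave wells (see also \cite{Sellke}). Planting goes back to Achlioptas and Coja-Oghlan \cite{ACO}. For spherical models it was used at exponential scale in \cite{AMS}, with a planted configuration, and conditioning on critical points is central to \cite{HS,DS}. Level crossing as the cause of chaos is a picture from physics \cite{BFP,RY}. The chaos proof of \cite{BSZ} also contains a first order perturbation, applied there to $\Psi$.

The following parts of the proof in \cite{BSZ} are no longer needed.
\begin{itemize}
\item The joint law of two Hessians, and the estimates on products of their determinants (Section~4 and Appendix~A there).
\item The analysis of $\Psi$ as $r\to\pm1$, the lower bound on pair counts, and the combinatorial comparison of pair counts at different radii (Sections 4 and 5).
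\item The paths of critical points through all radii, and the bounds along them (Sections 9 and 11).
\item The low temperature free energy of the $2$-spin model, and the Baik--Lee fluctuation theorem (Sections 8, 10 and 11).
\end{itemize}

\section{Critical points: notation and basic properties}

Condition M is assumed from now on. The letters $c,C$ denote positive constants that depend only on $\nu$ and may change from line to line. Estimates are claimed for large $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-aN}$ for some $a>0$. Except in Section~\ref{sec:orth} and Section~\ref{sec:overlaps}, where the parameters are fixed, these rates and all $o(\cdot)$ terms are uniform in $\beta$ in bounded sets and in $q\in[q_0,1]$, $z\in U$, with $q_0$ and $U$ chosen below.

\subsection{The complexity}
Recall that $\Omega$ is even and $C^1$, that $\Omega(t)=t^2/4-1/2$ for $|t|\le2$, and that $\Omega'(t)=(t-\sqrt{t^2-4})/2$ for $t\ge2$.

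\begin{lem}\label{lem:Theta}
The point $z_0(q)$ is well defined, and $\nabla\Theta_q(z_0(q))=(-\alpha_q,0)$ with $\alpha_q>0$. Moreover $x_0>2\sqrt{\nu''(1)}$. For $q$ near $1$, $z_0(q)$ and $\alpha_q$ are smooth in $q$, and
\begin{equation}\label{eq:concave}
\Theta_q(z)\le\alpha_q\,(E_0(q)-u)-c\,|z-z_0(q)|^2\qquad\text{for all }z=(u,x)\in\R^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $\Omega(t)-t^2/4$ is concave. Since $x^2\le(\Sigma_q)_{22}\,z\Sigma_q^{-1}z^T$,
\[
\frac12z\Sigma_q^{-1}z^T-\frac{x^2}{4q^2\nu''(q^2)}\ge\frac14\Big(1-\frac{\nu'(q^2)}{q^2\nu''(q^2)}\Big)z\Sigma_q^{-1}z^T .
\]
The bracket is positive because $\gamma_p>0$ for some $p\ge3$. Hence $\Theta_q$ is strongly concave, and its maximum is $\Theta_q(0)=\frac12\log(q^2\nu''(q^2)/\nu'(q^2))>0$. So $\{\Theta_q\ge0\}$ is compact and strictly convex, and the first claim and \eqref{eq:concave} follow.

Put $a=\nu'(1)$, $b=\nu''(1)$ and $D=b-a+a^2$. Then $2b-D=\det\Sigma_1>0$ and
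\[
\Theta_1(u,x)=\frac12+\frac12\log\frac ba-\frac{u^2}2-\frac{(x-au)^2}{2(2b-D)}+\Omega\Big(\frac x{\sqrt b}\Big).
\]
At the point $(E_\infty,2\sqrt b)$, where $E_\infty=D/(a\sqrt b)$, we have $x-au=(2b-D)/\sqrt b$. Substitution shows that there $\partial_x\Theta_1=0$, and that $2\Theta_1$ equals the left side of \eqref{eq:purelike}. Thus $E_0>E_\infty$. As $\partial_x\Theta_1$ is strictly increasing in $u$, we get $\partial_x\Theta_1(E_0,2\sqrt b)>0$, and so $x_0>2\sqrt b$. In particular $\Theta_q(z)$ is smooth near $(q,z)=(1,z_0)$. The implicit function theorem applies to the equations $\Theta_q=\partial_x\Theta_q=0$, whose Jacobian there is $-\alpha_1\partial_x^2\Theta_1\ne0$.
\end{proof}

\subsection{The planted model}
Let $\n=(0,\dots,0,1)$. For $z=(u,x)$, let $\P_{q,z}$ be the law of $h$ conditional on $h(q\n)=u$ and $\nabla h(q\n)=x\n$. By Gaussian regression, under $\P_{q,z}$,
\begin{equation}\label{eq:regression}
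h(y)=\phi_{q,z}(\ip y\n)+\tilde h(y),\qquad \phi_{q,z}(s)=z\,\Sigma_q^{-1}\big(\nu(qs),\,s\nu'(qs)\big)^T,
\end{equation}
where $\tilde h$ is centered and its law does not depend on $z$. Note that $\phi_{q,z}(q)=u$ and $\phi'_{q,z}(q)=x$.

For $w\perp\n$ write
\begin{equation}\label{eq:axis}
h(s\n+w)=h(s\n)+\ip{\nabla h(s\n)}w+g_s(w).
\end{equation}
The three terms involve the coefficients $J$ in which, respectively, none, one, or at least two of the indices differ from $N$. They are therefore independent, also under $\P_{q,z}$, and the conditioning does not affect $g_s$. Its covariance is
\begin{equation}\label{eq:gcov}
N\,\E\, g_s(w)g_s(w')=\nu(s^2+\ip w{w'})-\nu(s^2)-\nu'(s^2)\ip w{w'} .
\end{equation}
For $m\in q\Sp$, let $A(m)$ be the restriction of the quadratic form $\nabla^2h(m)$ to $m^\perp$, and put $W(m)=A(m)/\sqrt{\nu''(q^2)}$. By \eqref{eq:gcov}, under $\P_{q,z}$ the matrix $W(q\n)$ is the GOE matrix of Lemma~\ref{lem:GOE}. At $m\in\Cr_q$ with $z(m)=(u,x)$, the spherical Hessian is $A(m)-(x/q)I$.

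Let $(a,b)=z_0\Sigma_1^{-1}$. The identity $\nabla\Theta_1(z_0)=(-\alpha_1,0)$ shows that $a,b>0$. Since $\phi_{1,z_0}(s)=\sum_p\gamma_p^2(a+bp)s^p$, we have $\phi_{1,z_0}(-1)<\phi_{1,z_0}(1)=E_0$ unless $\nu$ is even. Hence we can choose $\kappa>0$, a closed disc $U$ centered at $z_0$, and $q_0\in(\frac12,1)$ such that, for $q\in[q_0,1]$ and $z=(u,x)\in U$, Lemma~\ref{lem:Theta} applies and
\begin{equation}\label{eq:kappa}
x\ge(2+2\kappa)\sqrt{\nu''(1)},\qquad \phi_{q,z}(-q)\le E_0-2\kappa\ \text{ if $\nu$ is not even}.
\end{equation}

\subsection{Regular points}
We use the norm $\|\cdot\|_{C^3}$ of Lemma~\ref{lem:conc}, and the distance $\mathsf d$ to the semicircle law and the sequence $\delta_N\to0$ of Lemma~\ref{lem:GOE}. Let $L$ be a large constant. Call $m\in\Cr_q$ \emph{regular}, and write $m\in\Rg_q$, if $z(m)\in U$ and
\begin{itemize}
\item[(R1)] $\|h\|_{C^3}\le L$;
\item[(R2)] $\|W(m)\|_{\rm op}\le2+\kappa$ and $\mathsf d(W(m))\le\delta_N$;
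\item[(R3)] $h(-m)\le E_0-\kappa$, if $\nu$ is not even.
\end{itemize}

\begin{lem}\label{lem:regular}
If $L$ is large enough, then (R1) holds w.o.p., and for $q\in[q_0,1]$ and $z\in U$,
\begin{equation}\label{eq:likely}
\P_{q,z}(q\n\notin\Rg_q)\le e^{-cN}.
\end{equation}
There is a constant $\rho>0$ such that, for $m\in\Rg_q$,
\begin{equation}\label{eq:well}
h(y)\le h(m)-c|y-m|^2\qquad\text{for all }y\in q\Sp\text{ with }|y-m|\le\rho .
\end{equation}
In particular, distinct points of $\Rg_q$ are more than $\rho$ apart.
\end{lem}

\begin{proof}
The unconditioned field is the sum of $\tilde h$ and an independent centered field. So $\E\|\tilde h\|_{C^3}\le\E\|h\|_{C^3}\le C$, by Jensen's inequality and Lemma~\ref{lem:conc}. The mean in \eqref{eq:regression} is bounded in $C^3$, and (R1) follows by concentration, under both $\P$ and $\P_{q,z}$. For (R2) use Lemma~\ref{lem:GOE}. For (R3) use \eqref{eq:kappa} and the fact that $h(-q\n)$ has variance at most $1/N$.

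Put $v=y-m$. Then $\ip mv=-|v|^2/2$, so the component of $v$ along $m$ is $O(|v|^2)$. By Taylor's formula, (R1) and (R2),
\[
h(y)-h(m)\le-\frac x{2q}|v|^2+\frac{2+\kappa}2\sqrt{\nu''(1)}\,|v|^2+C|v|^3 .
\]
With \eqref{eq:kappa}, this gives \eqref{eq:well}. For the last claim, apply \eqref{eq:well} at both points.
\end{proof}

Fix $\tau\in(0,\frac12)$ with $2\sqrt{2\tau}\le\rho$ and $L\sqrt{2\tau}\le\kappa/4$. The next lemma is the only place where the assumptions on $\Psi^0$ are used.

\begin{lem}\label{lem:Psi}
If $m_1,m_2$ are linearly independent, then $(h(m_i),\nabla h(m_i))_{i=1,2}$ is a non-degenerate Gaussian vector. After shrinking $U$ and increasing $q_0$, we have for $q_i\in[q_0,1]$, $z_i\in U$ and $|r|\le1-\tau$,
\begin{equation}\label{eq:decouple}
\Psi_{q_1,q_2}(r,z_1,z_2)\le\Theta_{q_1}(z_1)+\Theta_{q_2}(z_2)-cr^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the plane spanned by $m_1,m_2$, and let $q_i=|m_i|$ and $r=R(m_1,m_2)$. The derivatives at $m_1,m_2$ along an orthonormal basis of $P^\perp$ form $N-2$ independent pairs, independent of $h|_P$. Each pair has covariance determinant
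\begin{equation}\label{eq:transverse}
N^{-2}\big(\nu'(q_1^2)\nu'(q_2^2)-\nu'(q_1q_2r)^2\big),
\end{equation}
which is positive by the Cauchy--Schwarz inequality. There remain the six variables $z(m_i)$ and $\partial_ih(m_i)$, where $\partial_i$ is the derivative along a unit vector of $P$ orthogonal to $m_i$. Suppose that they satisfy a linear relation, with coefficients $(a_i,b_i)$ and $c_i$. By Euler's identity,
\[
\sum_{i=1,2}\big[(a_i+pb_i/q_i)f(m_i)+c_i\,\partial_if(m_i)\big]=0
\]
for every homogeneous polynomial $f$ on $P$ of a degree $p$ with $\gamma_p>0$. Let $\ell_1,\ell_2$ be the linear forms with $\ell_i(m_j)=\delta_{ij}$. Taking $p\ge3$ and $f=\ell_1^{p-1}\ell_2$ gives $c_1=0$, and likewise $c_2=0$. Taking $f=\ell_i^p$ for two values of $p$ then gives $a_i=b_i=0$. This proves non-degeneracy.

The terms with $\Omega$ cancel in $\Delta=\Psi_{q_1,q_2}(r,z_1,z_2)-\Theta_{q_1}(z_1)-\Theta_{q_2}(z_2)$, so $\Delta$ is smooth in all its variables. With $\nu,\nu',\nu''$ evaluated at $q_1q_2r$, and $j\ne i$,
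\begin{align*}
N\,\mathrm{Cov}(z(m_1),z(m_2))&=\begin{pmatrix}\nu&q_1r\nu'\\ q_2r\nu'&q_1q_2r^2\nu''+r\nu'\end{pmatrix}=O(r^2),\\
N\,\mathrm{Cov}(\partial_ih(m_i),z(m_j))&=\pm\sqrt{1-r^2}\,\big(q_j\nu',\ q_1q_2r\nu''+\nu'\big)=O(r),
\end{align*}
because $\nu(0)=\nu'(0)=0$. Also $\partial_ih(m_i)$ is independent of $z(m_i)$. Hence $\Sigma(r,q_1,q_2)=\Sigma_{q_1}\oplus\Sigma_{q_2}+O(r^2)$ and $\Delta=O(r^2)$, so that $\Delta/r^2$ extends continuously to $r=0$. By Condition M, this function is negative on the compact set $\{q_i=1,\ z_i=z_0,\ |r|\le1-\tau\}$. It is therefore at most $-c$ on a neighborhood of that set.
\end{proof}

We now fix $U$. We increase $q_0$ one last time, so that for $q\in[q_0,1]$ the point $z_0(q)$ lies in the concentric disc of half the radius, and
\begin{equation}\label{eq:q0}
L(1-q_0)\le\kappa/4,\qquad E_0(q)\ge E_0-\kappa/4 .
\end{equation}
All radii $q,q',q_i$ below belong to $[q_0,1]$.

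\section{Moments and the planted model: proof of Theorem \ref{thm:GS}}

\subsection{Moments}
In the next lemma, $F(m)=F(m,h)\ge0$ is any Borel function that is invariant under simultaneous rotations of $m$ and $h$. The error terms do not depend on $F$.

\begin{lem}\label{lem:moments}
We have
\begin{align}
\E\sum_{m\in\Cr_q}F(m)&\le e^{o(N)}\int_{\R^2}e^{N\Theta_q(z)}\big(\E_{q,z}F(q\n)^2\big)^{1/2}\,dz,\label{eq:KR1}\\
\E\sum_{m\in\Rg_q}F(m)&=e^{o(N)}\int_Ue^{N\Theta_q(z)}\,\E_{q,z}\big[F(q\n)\mathbf 1\{q\n\in\Rg_q\}\big]\,dz.\label{eq:KRreg}
\end{align}
For Borel $D_1,D_2\subset U$ and $\delta\ge0$, the expected number of pairs $(m_1,m_2)\in\Rg_{q_1}\times\Rg_{q_2}$ with $z(m_i)\in D_i$ and $\delta\le|R(m_1,m_2)|\le1-\tau$ is at most
\begin{equation}\label{eq:KR2}
\exp\Big\{N\Big(\sup_{D_1}\Theta_{q_1}+\sup_{D_2}\Theta_{q_2}-c\delta^2\Big)+o(N)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
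Apply the Kac--Rice formula \eqref{eq:KacRice} on $q\Sp$, and condition on $z(q\n)$, which is independent of the spherical gradient. Up to factors $e^{o(N)}$, the volume of $q\Sp$, the density of the spherical gradient at $0$, and the density of $z(q\n)$ are
\[
\Big(\frac{2\pi eq^2}N\Big)^{N/2},\qquad\Big(\frac N{2\pi\nu'(q^2)}\Big)^{N/2},\qquad e^{-\frac N2z\Sigma_q^{-1}z^T}.
\]
With $t=x/(q\sqrt{\nu''(q^2)})$, the Hessian determinant has absolute value $\nu''(q^2)^{(N-1)/2}|\det(t-W)|$. At a regular point, $\lambda\mapsto\log(t-\lambda)$ is $\kappa^{-1}$-Lipschitz on $[-2-\kappa,2+\kappa]$. So by (R2) this absolute value equals
\begin{equation}\label{eq:det}
\nu''(q^2)^{N/2}\,e^{N\Omega(t)+o(N)} .
\end{equation}
The product of the four factors is $e^{N\Theta_q(z)+o(N)}$, which proves \eqref{eq:KRreg}. For every $z\in\R^2$, Lemma~\ref{lem:GOE} bounds the $L^2$ norm of the determinant by \eqref{eq:det}. The Cauchy--Schwarz inequality then gives \eqref{eq:KR1}.

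For pairs, apply \eqref{eq:KacRice} on the set of linearly independent $(m_1,m_2)\in q_1\Sp\times q_2\Sp$. Up to factors $e^{o(N)}$, for $|r|\le1-\tau$, the volume of the pairs with overlap in $dr$ is $(2\pi eq_1q_2/N)^N(1-r^2)^{N/2}dr$. By \eqref{eq:transverse}, the joint density of the two spherical gradients and of $z(m_1),z(m_2)$ at $(0,0,z_1,z_2)$ is
\[
\Big(\frac N{2\pi}\Big)^N\big(\nu'(q_1^2)\nu'(q_2^2)-\nu'(q_1q_2r)^2\big)^{-N/2}e^{-\frac N2(z_1,z_2)\Sigma(r,q_1,q_2)^{-1}(z_1,z_2)^T+o(N)}.
\]
Since we count only regular points, both determinants are given by \eqref{eq:det}. The product is $e^{N\Psi_{q_1,q_2}(r,z_1,z_2)+o(N)}$, and \eqref{eq:KR2} follows from \eqref{eq:decouple}.
\end{proof}

By \eqref{eq:concave}, $\int_De^{N\Theta_q}\le Ce^{(N-1)\sup_D\Theta_q}$ for every Borel $D\subset\R^2$. In particular, for small $\epsilon$,
\begin{equation}\label{eq:count}
\E|\Cr_q(\epsilon)|\le e^{CN\epsilon+o(N)} .
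\end{equation}

\begin{cor}[Deep level sets]\label{cor:deep}
There is a constant $\eta>0$ such that for each $q$ and each $\epsilon\in(0,\eta]$, w.o.p.:
\begin{enumerate}
\item every $m\in\Cr_q$ satisfies $\Theta_q(z(m))\ge-\epsilon$ and $h(m)\le E_0(q)+\epsilon$;
\item every $m\in\Cr_q$ with $h(m)\ge E_0(q)-\eta$ is regular;
\item every $y\in q\Sp$ with $h(y)\ge E_0(q)-\epsilon$ is within $C\sqrt\epsilon$ of a point of $\Rg_q$.
\end{enumerate}
\end{cor}

\begin{proof}
We bound the expected number of exceptional points by \eqref{eq:KR1} and \eqref{eq:concave}. Where (1) fails, $\Theta_q\le-c\epsilon$. On $\{u\ge E_0(q)-\eta\}$ we have $\Theta_q\le C\eta-c$ outside $U$. Inside $U$ we have $\Theta_q\le C\eta$, and \eqref{eq:likely} supplies a factor $e^{-cN/2}$. This gives (2) if $\eta$ is small.

For (3), let $K$ be the connected component of $y$ in $\{h\ge h(y)\}\cap q\Sp$, and let $m$ maximize $h$ on $K$. Then $m$ is critical, since otherwise gradient ascent from $m$ would increase $h$ within $K$. By (1) and (2), $m$ is regular and $h(m)-h(y)\le2\epsilon$. If $2\eta<c\rho^2$, then by \eqref{eq:well} the set $K$ has no point at distance exactly $\rho$ from $m$. Hence $|y-m|<\rho$, and \eqref{eq:well} gives $c|y-m|^2\le2\epsilon$.
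\end{proof}

\subsection{The planting principle}

\begin{prop}\label{prop:plant}
Let $\Phi=\Phi_N$ be a rotation invariant functional of $h$ that is Lipschitz for the supremum norm on $\B$, with a constant independent of $N$. If $z\in U$ and $\Theta_q(z)\ge0$, then
\[
\E_{q,z}\Phi=\E\Phi+o(1).
\]
\end{prop}

\begin{proof}
Let $D=\{z'\in U:|z'-z|\le1/N\}$, and let $X$ be the number of $m\in\Rg_q$ with $z(m)\in D$. Regular points are $\rho$-separated. So for a given $m\in\Rg_q$, at most two points $m'\in\Rg_q$ have $|R(m,m')|>1-\tau$. By \eqref{eq:KRreg}, \eqref{eq:KR2} and $\Theta_q(z)\ge0$,
\[
\E X^2\le2\E X+e^{2N\Theta_q(z)+o(N)}\le e^{2N\Theta_q(z)+o(N)} .
\]
Fix $t>0$ and let $\mathcal B=\{|\Phi-\E_{q,z}\Phi|\le t\}$. By \eqref{eq:regression}, replacing $z$ by $z'\in D$ changes $\Phi$ by $O(1/N)$. Concentration (Lemma~\ref{lem:conc}) and \eqref{eq:likely} therefore give $\P_{q,z'}(\mathcal B,\ q\n\in\Rg_q)\ge1/2$ for $z'\in D$. By \eqref{eq:KRreg}, $\E[X\mathbf 1_{\mathcal B}]\ge e^{N\Theta_q(z)-o(N)}$, and so
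\[
\P(\mathcal B)\ge\frac{(\E[X\mathbf 1_{\mathcal B}])^2}{\E X^2}\ge e^{-o(N)} .
\]
The event $\{|\Phi-\E\Phi|\le t\}$ holds w.o.p., so it meets $\mathcal B$. Thus $|\E_{q,z}\Phi-\E\Phi|\le2t$ for large $N$.
\end{proof}

\begin{cor}\label{cor:GS}
Let $M_q=\max_{q\Sp}h$. Then $\E M_q\to E_0(q)$. Moreover $E_0'(q)=x_0(q)$ for $q\in(q_0,1)$.
\end{cor}

\begin{proof}
The maximum is attained at a critical point, so Corollary~\ref{cor:deep}(1) and concentration give $\limsup\E M_q\le E_0(q)$. In the other direction, Proposition~\ref{prop:plant} gives, for any $q'$,
\[
\E M_{q'}+o(1)=\E_{q,z_0(q)}M_{q'}\ge\E_{q,z_0(q)}h(q'\n)=\phi_{q,z_0(q)}(q').
\]
The choice $q'=q$ proves the first claim. It follows that $E_0(q')\ge\phi_{q,z_0(q)}(q')$ for all $q'$, with equality at $q'=q$. The two sides therefore have the same derivative at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
Combine Corollary~\ref{cor:GS} for $q=1$ with Lemma~\ref{lem:conc} and the Borel--Cantelli lemma.
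\end{proof}

\section{Orthogonality of deep critical points}\label{sec:orth}

\begin{prop}\label{prop:orth}
Fix $q,q'\in[q_0,1]$, $\delta>0$ and $\epsilon_N\to0$. W.o.p., all $m\in\Cr_q(\epsilon_N)$ and $m'\in\Cr_{q'}(\epsilon_N)$ satisfy $|R(m,m')|<\delta$, unless $q=q'$ and $m'=\pm m$.
\end{prop}

The main step is the following lemma, which is the source of chaos.

\begin{lem}\label{lem:cross}
Let $q'<q$ and $\epsilon_N\to0$, and set $M(m)=\max\{h(y):y\in q'\Sp,\ R(y,m)\ge\frac12\}$. There is $\theta>0$ such that w.o.p., $M(m)<E_0(q')-\theta$ for all $m\in\Cr_q(\epsilon_N)$.
\end{lem}

\begin{proof}
Put $z_t=z_0(q)-(Kt^2,t)$. Since $\nabla\Theta_q(z_0(q))=(-\alpha_q,0)$, Taylor's formula gives
\[
\Theta_q(z_t)\ge\alpha_qKt^2-C(t^2+K^2t^4).
\]
Fix $K$ large. Then $z_t\in U$ and $\Theta_q(z_t)\ge0$ for all small $t>0$.

The mean $\phi_{q,z}$ is linear in $z$, and by \eqref{eq:regression},
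\[
\phi_{q,(0,-1)}(s)=\frac{\nu(q^2)\nu(qs)}{q\det\Sigma_q}\left(\frac{q^2\nu'(q^2)}{\nu(q^2)}-\frac{qs\,\nu'(qs)}{\nu(qs)}\right).
\]
Because $\nu$ is mixed, $\lambda\mapsto\lambda\nu'(\lambda)/\nu(\lambda)$ is strictly increasing on $(0,1]$. So the last display is positive for $0<s<q$. The points $y$ in the definition of $M(q\n)$ have $\ip y\n\in[q'/2,q']\subset(0,q)$. We can therefore fix a small $t$ and $\theta>0$ such that $\phi_{q,z_t}\ge\phi_{q,z_0(q)}+3\theta$ on $[q'/2,q']$. By \eqref{eq:regression}, Proposition~\ref{prop:plant} and Corollary~\ref{cor:GS},
\[
\E_{q,z_0(q)}M(q\n)+3\theta\le\E_{q,z_t}M(q\n)\le\E_{q,z_t}M_{q'}=E_0(q')+o(1).
\]
By \eqref{eq:regression} and concentration, $\P_{q,z}(M(q\n)\ge E_0(q')-\theta)$ is then exponentially small, uniformly for $z$ in a small fixed disc $D$ around $z_0(q)$.

Now apply \eqref{eq:KR1} to count the points $m\in\Cr_q(\epsilon_N)$ with $M(m)\ge E_0(q')-\theta$. On $\{|u-E_0(q)|<\epsilon_N\}$ we have $\Theta_q(z)\le o(1)-c|z-z_0(q)|^2$. So the integrals over $D$ and over its complement are both exponentially small.
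\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
We may assume that $q'\le q$ and, by Corollary~\ref{cor:deep}, that all the points in question are regular. Write $r=R(m,m')$. Pairs with $\delta\le|r|\le1-\tau$ are excluded by \eqref{eq:KR2}, in which both suprema are at most $C\epsilon_N$.

Suppose that $r>1-\tau$. If $q'=q$, then $|m-m'|\le\rho$, and so $m'=m$. If $q'<q$, then $M(m)\ge h(m')>E_0(q')-\epsilon_N$, which Lemma~\ref{lem:cross} excludes.

Suppose that $r<-1+\tau$. If $\nu$ is even, then so is $h$, and the previous case applies to $m$ and $-m'$. Otherwise, (R1), (R3) and \eqref{eq:q0} give
\[
h(m')\le h(-m)+L(1-q_0+\sqrt{2\tau})\le E_0-\kappa/2\le E_0(q')-\kappa/4,
\]
which contradicts $m'\in\Cr_{q'}(\epsilon_N)$.
\end{proof}

\section{Conditional weights of bands}

From here on $\beta\ge\beta_0$, where $\beta_0$ is a large constant depending only on $\nu$. We stress that $c$ and $C$ do not depend on $\beta$.

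\subsection{The radius $\qs$}
For $x\ge(2+2\kappa)\sqrt{\nu''(1)}$ let
\[
S_q(x)=\int\frac{d\mu^*(\lambda)}{x-\lambda\sqrt{\nu''(q^2)}},\qquad\text{which solves}\qquad \frac1{S_q(x)}+\nu''(q^2)S_q(x)=x .
\]
Expanding in powers of $1/x$ shows that $S_q(x)$ increases in $q$ and decreases in $x$. Hence
\[
S_q(x)\le\chi_1:=\frac{\Omega'(2+2\kappa)}{\sqrt{\nu''(1)}}<\frac1{\sqrt{\nu''(1)}} .
\]
Fix $\chi>\chi_1$ with $\nu''(1)\chi^2<1$, and set $I_\beta=\{s\in(0,1):\beta(1-s^2)\le\chi\}\subset(q_0,1)$.

\begin{lem}\label{lem:qs}
On $I_\beta$ we have $T_\beta''\le-c\beta^2$, and $\Lambda_\beta$ has exactly one critical point $\qs$ there. It satisfies
\begin{equation}\label{eq:qs}
\beta(1-\qs^2)=S_{\qs}\big(x_0(\qs)/\qs\big)\in[c,\chi_1],\qquad T_\beta'(\qs)=-\beta x_0(\qs).
\end{equation}
In particular, $\beta\mapsto\qs(\beta)$ is injective.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:T} and dropping non-positive terms from $T_\beta''$, we find on $I_\beta$
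\[
T_\beta'(s)=-\beta s\Big(\frac1{\beta(1-s^2)}+\nu''(s^2)\,\beta(1-s^2)\Big),\qquad
T_\beta''(s)\le-\frac{1+s^2}{(1-s^2)^2}+2s^2\beta^2\nu''(1).
\]
The last expression is at most $-2s^2\beta^2(\chi^{-2}-\nu''(1))\le-c\beta^2$. By the intermediate value theorem, some $q\in I_\beta$ solves $\beta(1-q^2)=S_q(x_0(q)/q)$. For this $q$ we have $T_\beta'(q)=-\beta x_0(q)$, and so $\Lambda_\beta'(q)=0$ by Corollary~\ref{cor:GS}. There is no other critical point in $I_\beta$, since $\Lambda_\beta''\le C\beta-c\beta^2<0$. Finally, the first equation in \eqref{eq:qs} determines $\beta$ from $\qs$.
\end{proof}

\subsection{First and second moments of the weights}
In the rest of the paper we write $q=\qs$, $T=T_\beta$ and $\Lambda=\Lambda_\beta(\qs)=\beta\Es+T(q)$. For $\delta\ge0$ and widths $\epsilon_N\to0$, let
\[
Z^{(2)}_\delta(m)=\iint_{\Band(m,\epsilon_N)^2}\mathbf 1\{|\ip w{w'}|\ge\delta\}\,e^{N\beta(h(\sigma)+h(\sigma'))}\,d\sigma\,d\sigma',
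\]
where $w,w'$ are the components of $\sigma,\sigma'$ orthogonal to $m$.

\begin{lem}\label{lem:band}
For $z=(u,x)\in U$ and Borel $I\subset I_\beta$,
\begin{align}
\tfrac1N\log\E_{q,z}Z(\{\ip\sigma\n\in I\})&\le\beta u+T(q)+C(x-x_0(q))^2-c\beta^2\inf_{s\in I}(s-q)^2+o(1),\label{eq:band1}\\
\tfrac1N\log\E_{q,z}Z(\Band(q\n,1/N))&=\beta u+T(q)+o(1),\label{eq:band2}\\
\tfrac1N\log\E_{q,z}Z^{(2)}_\delta(q\n)&\le2\beta u+2T(q)-c\delta^2+o(1).\label{eq:band3}
\end{align}
\end{lem}

\begin{proof}
Write $\sigma=s\n+w$ with $s\in I_\beta$, so that $|s-q|\le\chi/\beta$ and $|w|^2\le\chi/\beta$. Under $d\sigma$, the variable $s$ has density $e^{o(N)}(1-s^2)^{(N-3)/2}$. The conditional mean of $h(\sigma)$ is $\phi_{q,z}(s)=u+x(s-q)+O((s-q)^2)$. The conditional variances of the first two terms in \eqref{eq:axis} are at most the unconditional variances of
\[
h(s\n)-h(q\n)-(s-q)\ip{\nabla h(q\n)}\n\qquad\text{and}\qquad\ip{\nabla h(s\n)-\nabla h(q\n)}w .
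\]
These are at most $C(s-q)^4/N$ and $C(s-q)^2|w|^2/N$. The variance of the third term is given by \eqref{eq:gcov}. Therefore
\[
\tfrac1N\log\E_{q,z}e^{N\beta h(\sigma)}+\tfrac12\log(1-s^2)=\beta u+\beta x(s-q)+T(s)+O(\beta(s-q)^2).
\]
Integration over $|s-q|\le1/N$ gives \eqref{eq:band2}. By Lemma~\ref{lem:qs}, for large $\beta$ the right side is at most
\[
\beta u+T(q)+\beta(s-q)(x-x_0(q))-c\beta^2(s-q)^2 .
\]
The cross term is at most $C(x-x_0(q))^2+\frac c2\beta^2(s-q)^2$, and integration over $I$ gives \eqref{eq:band1}.

For \eqref{eq:band3}, let $r=R(w,w')$, so that $|r|\ge|\ip w{w'}|$. Under $d\sigma\,d\sigma'$ it is independent of $s,s'$ and has density $e^{o(N)}(1-r^2)^{(N-4)/2}$. If $s=s'=q$, then $h(\sigma)=u+g_q(w)$ and $h(\sigma')=u+g_q(w')$. By \eqref{eq:gcov} and Taylor's formula,
\[
N\beta^2\,\E\, g_q(w)g_q(w')\le\tfrac12\nu''(1)\beta^2(1-q^2)^2r^2\le\tfrac12\nu''(1)\chi^2r^2 .
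\]
Hence the exponential rate of the integrand, including the densities of $s,s'$ and $r$, is at most
\[
2\beta u+2T(q)+\tfrac12\nu''(1)\chi^2r^2+\tfrac12\log(1-r^2)\le2\beta u+2T(q)-cr^2 .
\]
The conditional means, and $N$ times the conditional covariances, are continuous functions of $(s,s',r)$ that do not depend on $N$. Moving $s,s'$ by at most $\epsilon_N$ thus changes the rate by $o(1)$.
\end{proof}

\section{Lower and upper bounds on the Gibbs weights}

\begin{prop}\label{prop:lower}
For each $t>0$, w.o.p.\ $Z(\Sp)\ge e^{N(\Lambda-t)}$.
\end{prop}

\begin{proof}
The functional $\Phi=\frac1N\log Z(\Sp)$ is rotation invariant and $\beta$-Lipschitz. Take $z=z_0(q)$ and apply the Paley--Zygmund inequality to $Z(\Band(q\n,1/N))$, using \eqref{eq:band2}, and \eqref{eq:band3} with $\delta=0$ and $\epsilon_N=1/N$. This gives $\P_{q,z}(\Phi\ge\Lambda-o(1))\ge e^{-o(N)}$. By concentration, $\E_{q,z}\Phi\ge\Lambda-o(1)$. By Proposition~\ref{prop:plant}, $\E\Phi\ge\Lambda-o(1)$, and concentration under $\P$ completes the proof.
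\end{proof}

\begin{prop}\label{prop:upper}
For each $\epsilon\in(0,1)$ there is $a>0$ such that w.o.p.
\[
G_{N,\beta}\Big(\bigcup_{m\in\Cr_q(\epsilon)}\Band(m,\epsilon)\Big)\ge1-e^{-aN}.
\]
\end{prop}

\begin{proof}
For $m\in\Rg_q$ write $\sigma=sm/q+w$ with $w\perp m$, and let
\[
\Cp(m)=\{\sigma\in\Sp:s>0,\ |w|\le\beta^{-2/5}\}.
\]
The caps are disjoint, by Lemma~\ref{lem:regular}. Call $\{\beta|w|^2\le\chi\}$ the \emph{inner part} of the cap, and the rest its \emph{outer part}. Up to one point, the inner part is $\{s\in I_\beta\}$.

\smallskip
\emph{Step 1: the complement of the caps.} W.o.p., $h(\sigma)\ge\Es-\beta^{-5/6}$ implies $h(q\sigma)\ge\Es-2\beta^{-5/6}$, by (R1) and $1-q\le\chi/\beta$. Corollary~\ref{cor:deep}(3) then gives $m\in\Rg_q$ with $|q\sigma-m|\le C\beta^{-5/12}$. As $5/12>2/5$, we have $\sigma\in\Cp(m)$. So the complement of the caps has weight at most $e^{N(\beta\Es-\beta^{1/6})}$. On the other hand, \eqref{eq:qs} gives $\Lambda\ge\beta\Es+\frac12\log(1-q^2)\ge\beta\Es-\log\beta$. By Proposition~\ref{prop:lower}, the complement has exponentially small Gibbs mass.

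\smallskip
\emph{Step 2: the outer parts.} This step is deterministic. Let $m\in\Rg_q$, $z(m)=(u,x)$ and $A=A(m)$. On $\Cp(m)$ we have $|s-q|\le C\beta^{-4/5}$ and $s=1-|w|^2/2+O(|w|^4)$. Taylor's formula at $m$ gives
\[
\beta h(\sigma)=\beta u+\beta x(1-q)-\frac\beta2\ip w{(x-A)w}+O(\beta^{-1/5}).
\]
By (R2) and \eqref{eq:kappa}, $x-A\succeq cI$. Let $\gamma$ be the centered Gaussian measure on $m^\perp$ with covariance $(N\beta(x-A))^{-1}$. By (R2) again,
\[
\int\beta|w|^2\,d\gamma=\frac1N\operatorname{tr}(x-A)^{-1}=S_q(x)+o(1)\le\chi_1+o(1).
\]
Under $\gamma$, $\sqrt\beta|w|$ is a $C/\sqrt N$-Lipschitz function of a standard Gaussian vector. Hence $\gamma(\beta|w|^2>\chi)\le e^{-cN}$. In the coordinate $w$, the measure $d\sigma$ has density proportional to $1/s\in[1,2]$. Therefore, for $\beta\ge\beta_0$,
\[
\frac{Z(\text{outer part of }\Cp(m))}{Z(\Cp(m))}\le2e^{CN\beta^{-1/5}}\,\frac{\gamma(\beta|w|^2>\chi)}{\gamma(\beta|w|^2\le\chi)}\le e^{-cN/2}.
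\]
Since the caps are disjoint, the outer parts have total Gibbs mass at most $e^{-cN/2}$.

\smallskip
\emph{Step 3: the inner parts.} Let $B(m)$ be the inner part of $\Cp(m)$, with $\Band(m,\epsilon)$ removed if $m\in\Cr_q(\epsilon)$. It remains to bound $\sum_{m\in\Rg_q}Z(B(m))$. Put $\epsilon'=\min(\eta,\epsilon^2/12)$. By Corollary~\ref{cor:deep}(1), we may restrict the sum to the points for which $z(m)=(u,x)$ satisfies $\Theta_q(u,x)\ge-\epsilon'$ and $d:=\Es-u\ge-\epsilon'$. For such $(u,x)$, by \eqref{eq:concave},
\[
\Theta_q(u,x)\le C|d|,\qquad(x-x_0(q))^2\le C(|d|+\epsilon'),\qquad\beta u\le\beta\Es-\beta|d|+2\beta\epsilon' .
\]
By \eqref{eq:KRreg} and \eqref{eq:band1}, the expectation of the restricted sum has exponential rate at most
\[
\sup\big\{\Lambda-(\beta-C)|d|-c\beta^2(s-q)^2+3\beta\epsilon'\ :\ |d|\ge\epsilon\text{ or }|s-q|>\epsilon\big\}\le\Lambda-\beta\epsilon^2/4 .
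\]
Markov's inequality and Proposition~\ref{prop:lower} complete the proof.
\end{proof}

\section{Proofs of the main results: Theorems \ref{thm:support}, \ref{thm:states} and \ref{thm:chaos}}

\subsection{Proof of Theorem \ref{thm:support}}
The estimates that led to Proposition~\ref{prop:upper} are uniform for $\beta$ in bounded subsets of $[\beta_0,\infty)$. So there are $N_2<N_3<\cdots$ such that, for $N\ge N_k$ and $\beta\in[\beta_0,\beta_0+k]$, the union in that proposition with $\epsilon=1/k$ has expected Gibbs mass at least $1-1/k$. Set $\epsilon_N=1/k$ for $N_k\le N<N_{k+1}$. This proves part (2). It also shows that $\P(\Cs\ne\emptyset)\to1$, which together with \eqref{eq:count} proves part (1).\qed

\subsection{Proofs of Theorems \ref{thm:states} and \ref{thm:chaos}}\label{sec:overlaps}
W.o.p.\ $\Cs\subset\Rg_q$. In that case the bands around the points of $\Cs$ lie in distinct caps, and so they are disjoint. For $\sigma$ in one of them, let $m(\sigma)$ be its center and $w(\sigma)$ the component of $\sigma$ orthogonal to $m(\sigma)$. Then $|\sigma-m(\sigma)-w(\sigma)|\le\epsilon_N$. In all other cases put $m(\sigma)=w(\sigma)=0$. Both theorems follow from the fact that samples overlap as their centers do.

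\begin{lem}\label{lem:centers}
Let $\beta,\beta'\ge\beta_0$, possibly equal. Let $\sigma,\sigma'$ be independent samples from $G_{N,\beta}$ and $G_{N,\beta'}$, with centers $m(\sigma)$ and $m(\sigma')$ defined at the respective temperatures. Then $\ip\sigma{\sigma'}-\ip{m(\sigma)}{m(\sigma')}\to0$ in probability.
\end{lem}

\begin{proof}
Fix $\delta>0$. For $m\in\Cs$ let $Q_m=\int_{\Band(m)}ww^T\,dG_{N,\beta}$. Its Hilbert--Schmidt norm satisfies
\[
\|Q_m\|_{\rm HS}^2=\iint_{\Band(m)^2}\ip w{w'}^2\,dG_{N,\beta}^{\otimes2}\le\delta^2G_{N,\beta}(\Band(m))^2+\frac{Z^{(2)}_\delta(m)}{Z(\Sp)^2}.
\]
Taking square roots, summing, and using the Cauchy--Schwarz inequality,
\[
\sup_{|v|\le1}\int\ip{w(\sigma)}v^2\,dG_{N,\beta}\le\sum_{m\in\Cs}\|Q_m\|_{\rm HS}\le\delta+\frac1{Z(\Sp)}\Big(|\Cs|\sum_{m\in\Cs}Z^{(2)}_\delta(m)\Big)^{1/2}.
\]
By \eqref{eq:KRreg}, \eqref{eq:concave} and \eqref{eq:band3}, $\E\sum_{m\in\Cs\cap\Rg_q}Z^{(2)}_\delta(m)\le e^{N(2\Lambda-c\delta^2)+o(N)}$. With \eqref{eq:count} and Proposition~\ref{prop:lower}, this shows that the last term tends to $0$ in probability. As $\delta$ is arbitrary, so does the supremum on the left. The same holds at $\beta'$.

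With probability tending to $1$ both samples lie in bands, and then
\[
\ip\sigma{\sigma'}-\ip{m(\sigma)}{m(\sigma')}=\ip{w(\sigma)}{\sigma'}+\ip{m(\sigma)}{w(\sigma')}+o(1).
\]
Given $h$, the samples are independent. So the bound above, with $v=\sigma'$ at $\beta$ and $v=m(\sigma)$ at $\beta'$, shows that both terms tend to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:states}]
With probability tending to $1$, the bands are disjoint, both samples lie in them, and the conclusion of Proposition~\ref{prop:orth} holds for $q'=q$, with $\min(\delta,1)/2$ in place of $\delta$. By Lemma~\ref{lem:centers}, it suffices to evaluate $\ip{m(\sigma)}{m(\sigma')}$.

If both samples lie in $\Band(m)$, it equals $q^2$. Suppose that $\sigma\in\Band(m)$ and $\sigma'\in\Band(-m)$. Then $\sigma'$ is within $C\beta^{-1/2}$ of both $-m$ and $m(\sigma')$, so $R(m,m(\sigma'))<-1/2$. Proposition~\ref{prop:orth} forces $m(\sigma')=-m$, and the inner product equals $-q^2$. In the situation of part (2), the same proposition bounds its absolute value by $\delta/2$.
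\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
By Lemma~\ref{lem:qs}, $\qs(\beta)\ne\qs(\beta')$. Proposition~\ref{prop:orth}, applied with the larger of the two widths, gives $\ip{m(\sigma)}{m(\sigma')}\to0$ in probability. Lemma~\ref{lem:centers} completes the proof.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:aux}

\subsection*{The Kac--Rice formula}
Let $V$ be a smooth Gaussian vector field on a Riemannian manifold $\mathcal M$, depending linearly on $h$, such that each $V(t)$ is non-degenerate, with density $p_t$. For every Borel function $F\ge0$ on $\mathcal M\times C(\B)$,
\begin{equation}\label{eq:KacRice}
\E\sum_{t:\,V(t)=0}F(t,h)=\int_{\mathcal M}\E\big[\,|\det DV(t)|\,F(t,h)\ \big|\ V(t)=0\big]\,p_t(0)\,dt .
\end{equation}
For bounded continuous $F$, on a compact subset of a chart, this is \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}. There both sides define finite Borel measures in $(t,h)$, so the identity extends to all Borel $F\ge0$.

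\subsection*{Gaussian estimates}
We use the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}: of two centered Gaussian processes, the one whose increments have larger variances has the larger expected supremum. We also use Gaussian concentration \cite[Section 2.3]{AGZ}: a $K$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\E e^{\lambda(f-\E f)}\le e^{\lambda^2K^2/2}$ for all real $\lambda$. Let $\|f\|_{C^3}=\max_{0\le k\le3}\sup_{y\in\B}\|\nabla^kf(y)\|_{\rm op}$, where the operator norm of a tensor is its supremum on products of unit vectors.

\begin{lem}\label{lem:conc}
We have $\E\|h\|_{C^3}\le C$. If $\Phi$ is $K$-Lipschitz for $\|\cdot\|_{C^3}$, in particular if it is $K$-Lipschitz for the supremum norm, then
\[
\P(|\Phi(h)-\E\Phi(h)|\ge t)\le2e^{-cNt^2/K^2}.
\]
The same inequality holds with $\P_{q,z},\E_{q,z}$ in place of $\P,\E$.
\end{lem}

\begin{proof}
Differentiating term by term, $\|h\|_{C^3}\le N^{-1/2}\sum_p\gamma_pp^3\|J^{(p)}\|_{\rm op}$. For unit vectors,
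\[
|y_1\otimes\cdots\otimes y_p-y'_1\otimes\cdots\otimes y'_p|^2\le p\sum_i|y_i-y_i'|^2 .
\]
Comparison with $\sqrt p\sum_i\ip{g_i}{y_i}$, for independent standard Gaussian vectors $g_i$, gives $\E\|J^{(p)}\|_{\rm op}\le p^{3/2}\sqrt N$. This proves the first claim. The same bound on $\|h\|_{C^3}$ shows that $\Phi(h)$ is a $CK/\sqrt N$-Lipschitz function of the disorder, for the Euclidean norm. Gaussian concentration applies, after truncating the sum over $p$ and passing to the limit. Under $\P_{q,z}$ the disorder is a standard Gaussian vector on an affine subspace, and the argument is unchanged.
\end{proof}

\subsection*{GOE estimates}
For a symmetric matrix $W$ of size $N-1$, let $\mathsf d(W)$ be the supremum of $|\frac1{N-1}\operatorname{tr}f(W)-\int f\,d\mu^*|$ over $1$-Lipschitz functions $f$.

\begin{lem}\label{lem:GOE}
Let the entries $W_{ij}$, $i\le j$, be independent centered Gaussian variables with variance $(1+\delta_{ij})/N$. Then $\P(\|W\|_{\rm op}>2+\kappa)\le2e^{-N\kappa^2/4}$ for all $\kappa>0$, and $\P(\mathsf d(W)>\delta_N)\le e^{-N}$ for some $\delta_N\to0$. Uniformly in $t\in\R$,
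\[
\E\det(t-W)^2\le e^{2N\Omega(t)+o(N)} .
\]
\end{lem}

\begin{proof}
The top eigenvalue has mean at most $2$, by comparison of $\ip y{Wy}$ with $2\ip gy/\sqrt N$. It is a $\sqrt{2/N}$-Lipschitz function of the underlying standard Gaussian variables. This gives the first bound. Together with Wigner's theorem, that the empirical spectral measure of $W$ converges weakly in probability to $\mu^*$ \cite[Theorem 2.1.1]{AGZ}, it implies $\E\,\mathsf d(W)\to0$. The ordered eigenvalues form a $1$-Lipschitz function of $W$ for the Hilbert--Schmidt norm \cite[Lemma 2.1.19]{AGZ}, so $\mathsf d(W)$ is $C/N$-Lipschitz in the standard Gaussian variables. We may thus take $\delta_N=\E\,\mathsf d(W)+N^{-1/4}$. We also get $\E e^{2N\mathsf d(W)/\epsilon}=e^{o(N)}$ for each fixed $\epsilon>0$.

The function $\lambda\mapsto\log\max(|t-\lambda|,\epsilon)$ is $\epsilon^{-1}$-Lipschitz. Its integral against $\mu^*$ is at most $\Omega(t)+\epsilon$, because the density of $\mu^*$ is at most $1/\pi$. Hence
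\[
\log|\det(t-W)|\le(N-1)\big(\Omega(t)+\epsilon+\mathsf d(W)/\epsilon\big).
\]
Since $\Omega\ge-1/2$ and $\epsilon$ is arbitrary, the last claim follows.
\end{proof}

\end{document}
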